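\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title[Free entropy dimension]
{A short computation of the free entropy dimension of triangular
$L^\infty[0,1]$-circular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Dykema and Tucci for the microstates
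free entropy dimension of a triangular $L^\infty[0,1]$--circular operator in
the presence of the diagonal. The variance need only be positive near the
diagonal, rather than constant there.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Mc,\tau)$ be a tracial von Neumann algebra containing $L^\infty[0,1]$,
and let $D\in L^\infty[0,1]$ be the function $D(t)=t$. Voiculescu's microstates
free entropy dimension $\delta_0$, defined in \cite{V94} and \cite{V96}, is a
normalized Minkowski dimension of the set of matrices whose moments approximate
those of given elements of $\Mc$. We are concerned with its value for the
$L^\infty[0,1]$--circular operators $Z_H$ of \cite{Dy}. These are the limits of
Gaussian random matrices whose entries have variances prescribed by a function
$H\ge0$ on the unit square.

The characteristic function of the triangle $\{s<t\}$ gives the quasinilpotent
DT--operator $T$ of Dykema and Haagerup \cite{DH}, for which Dykema, Jung and
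Shlyakhtenko \cite{DJS} proved $\delta_0(T)=2$. Extending their method, Dykema
and Tucci \cite{DT} obtained
\begin{equation}\label{eq:main}
\delta_0(Z_H:D)=1+2\area(\supp H)
\end{equation}
whenever $H$ vanishes outside that triangle and, for some $r\in\N$, is a
positive constant on
\[
\Delta_r=\bigcup_{i=1}^r\Big\{(s,t):\frac{i-1}r\le s<t\le\frac ir\Big\}.
\]
They also showed that the inequality $\le$ holds for every $H$.

The hard part is the lower bound. In both \cite{DJS} and \cite{DT}, one takes
block triangular microstates, perturbs their diagonal blocks, and uses Dyson's
formula to estimate the volume of a unitary orbit. To control the Vandermonde
factor in that formula, those papers locate the perturbed eigenvalues by means
of a Brown measure computation of Aagaard and Haagerup \cite{AH} and a
regularization theorem of \'Sniady \cite{Sn}, and then apply Selberg's integral.
The microstates are assembled from their blocks with Voiculescu's strengthened
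asymptotic freeness theorem \cite{V98}. We know of no other proof
of~\eqref{eq:main}.

In this paper we keep the idea of applying Dyson's formula to perturbed block
triangular matrices, but we do not locate any eigenvalues, and we use none of
the four results just listed. We add a small block triangular Gaussian matrix to
the Gaussian model of $Z_H$, obtaining a matrix $Y$. In its block form, Dyson's
formula involves only differences of eigenvalues from \emph{different} diagonal
blocks. The blocks of $Y$ can be rotated independently, so the expected
logarithm of the Jacobian is bounded below by a multiple of
$\Ex\log|\det Y|$. This is estimated by expanding along rows, and Jensen's
inequality finishes the proof. The argument needs only $H>0$ on $\Delta_r$
(Theorem~\ref{thm:lower}). For the upper bound (Theorem~\ref{thm:upper}) we
count the same parameters as \cite{DT}, but a single polynomial takes the place
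of the matching of spectral projections carried out there.

The individual devices are known. The determinant inequality is Barvinok's
\cite{Ba}, and we include its proof. The way we apply it is suggested by the
familiar effect of a small corner entry on a Jordan block. The use of Jensen's
inequality is the usual change of measure from the theory of large deviations.
Averaging a logarithm over a phase is classical; it is applied to a different
free entropy Jacobian in \cite[\S4.3]{ELN}.

The paper is arranged as follows. Section~\ref{sec:prelim} covers
(\S\ref{sub:circ}) the operators $Z_H$ and their Gaussian models,
(\S\ref{sub:cov}) Jung's description of $\delta_0$,
(\S\ref{sub:Dyson}) Dyson's formula and (\S\ref{sub:det}) Barvinok's inequality.
Apart from the construction of $Z_H$, the results quoted without proof are
Voiculescu's basic asymptotic freeness theorem, Jung's description and Dyson's
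formula, all of which \cite{DT} uses too. The two bounds are proved
in~\S\ref{sec:comp}, and the hypothesis on $H$ is discussed
in~\S\ref{sec:concl}.

\section{Definitions and preliminaries}\label{sec:prelim}

We write $\tr_k=k^{-1}\Tr$ on $M_k(\C)$ and $|A|_2=\tr_k(A^*A)^{1/2}$. A set or
function of matrices is \emph{invariant} if it is invariant under unitary
conjugation. The \emph{$k$--grid} is the partition of $[0,1]^2$ into $k^2$ equal
squares, and we identify the matrix position $(p,q)$ with the square
$[\frac{p-1}k,\frac pk]\times[\frac{q-1}k,\frac qk]$. Null sets are ignored.

\subsection{$L^\infty[0,1]$-circular operators and Gaussian matrices}
\label{sub:circ}

Throughout, $H\in L^1([0,1]^2)$ is nonnegative, the functions
$\int_0^1H(\cdot,t)\,dt$ and $\int_0^1H(s,\cdot)\,ds$ are essentially bounded,
and
\[
\supp H=\{H>0\},\qquad a=\area(\supp H).
\]
The trace $\tau$ is given on $\Ac=L^\infty[0,1]$ by Lebesgue measure, and
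$E:\Mc\to\Ac$ is the trace-preserving conditional expectation. The operator
$Z_H$ is $\Ac$--circular with covariances
\begin{align*}
E(Z_H^*fZ_H)&=\alpha_H(f)=\int_0^1H(s,\cdot)f(s)\,ds,\\
E(Z_HfZ_H^*)&=\beta_H(f)=\int_0^1H(\cdot,t)f(t)\,dt.
\end{align*}
Thus each $*$--moment of $(Z_H,D)$ is a finite sum, over noncrossing pairings,
of integrals of functions built from powers of $D$ by multiplication and by
applying $\alpha_H$ and $\beta_H$. If $H$ has constant values $h_{ij}$ on the
squares of the $M$--grid, one may take
\begin{equation}\label{eq:step}
Z_H=\sum_{i,j=1}^M\sqrt{h_{ij}}\;p_iZp_j,
\qquad p_i=\one_{[\frac{i-1}M,\frac iM]},
\end{equation}
where $Z$ is a standard circular element $*$--free from $\Ac$; see
\cite[\S6]{Dy}.

The microstate space $\Gamma(m,k,\gamma)=\Gamma(Z_H:D;m,k,\gamma)$ consists of
those $A\in M_k(\C)$ for which there is a self-adjoint $B\in M_k(\C)$ such that
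the $*$--moments of $(A,B)$ of order at most $m$ are within $\gamma$ of those of
$(Z_H,D)$. It is an invariant set.

Suppose $F\ge0$ has constant values $F_{pq}$ on the squares of the $k$--grid. A
\emph{Gaussian matrix with profile $F$} is a $k\times k$ matrix with independent
centered complex Gaussian entries of variances $F_{pq}/k$. We write $H_M$ for
the function obtained by averaging $H$ over each square of the $M$--grid.

\begin{lem}\label{lem:model}
Fix $m$ and $\gamma$. For every sufficiently large $M$, a Gaussian matrix with
profile $H_M$ belongs to $\Gamma(m,k,\gamma)$ with probability tending to $1$ as
$k\to\infty$ through multiples of $M$.
\end{lem}

\begin{proof}
We have $\alpha_{H_M}=E_M\alpha_HE_M$, where $E_M$ averages over the $M$ equal
subintervals of $[0,1]$, and $\alpha_H$ is bounded on both $L^1$ and $L^\infty$.
Hence, if $f_M\to f$ in $L^1$ with a uniform bound in $L^\infty$, then
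$\alpha_{H_M}(f_M)\to\alpha_H(f)$ in the same sense. The same goes for $\beta$
and for products. So $(Z_{H_M},D)\to(Z_H,D)$ in $*$--moments.

Now fix $M$. Our matrix is obtained from the formula~\eqref{eq:step} for
$Z_{H_M}$ on replacing $Z$ by a Gaussian matrix with profile $1$ and the $p_i$
by the corresponding diagonal projections. Voiculescu's theorem (\cite{V91}; see
also \cite[Theorem~5.4.5]{AGZ}) says that a Gaussian matrix with profile $1$,
taken jointly with bounded deterministic diagonal matrices that converge in
moments, converges in probability in $*$--moments to a circular element
$*$--free from their limit. So our matrix and
$\diag(\frac1k,\frac2k,\ldots,1)$ converge jointly to $(Z_{H_M},D)$.
\end{proof}

\subsection{Covering number formulation of the free entropy dimension}
\label{sub:cov}

Let $K_\eps(\Gamma)$ be the least number of closed $|\cdot|_2$--balls of radius
$\eps$ in $M_k(\C)$ that cover $\Gamma$. As in \cite[\S2.3]{DT}, we work with
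Jung's formula \cite{J1}
\begin{equation}\label{eq:Jung}
\delta_0(Z_H:D)=\limsup_{\eps\to0}\frac1{|\log\eps|}\,\inf_{m,\gamma}\,
\limsup_{k\to\infty}k^{-2}\log K_\eps(\Gamma(m,k,\gamma)).
\end{equation}
Multiplying the radius by a constant does not affect the right-hand side, so
covering and packing numbers are interchangeable here.

\begin{obs}
It also makes no difference whether microstates are required to have norm at
most $R$, for $R>\max(\|Z_H\|,1)$ (compare \cite{BB}). Indeed, lowering to $R$
the singular values of $A$ that exceed $R$ gives a matrix $A'$ with
$\tr_k|A-A'|^{2m}\le R^{2m-2j}\tr_k|A|^{2j}$ for $j\ge m$, and likewise for $B$.
These bounds are arbitrarily small for large $j$ and sufficiently accurate
microstates. By H\"older's inequality, the moments of order at most $m$ then
change arbitrarily little.
\end{obs}

\subsection{Dyson's formula in block form}\label{sub:Dyson}

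Let $T_k$ be the space of upper triangular matrices in $M_k(\C)$, and for
$A=(x_{pq})\in T_k$ let $V(A)=\prod_{p<q}|x_{pp}-x_{qq}|^2$. Dyson's formula
\cite[Appendix~35]{Me} states that there is a constant $c_k>0$ such that
\begin{equation}\label{eq:Dyson}
\int_{M_k(\C)}f=c_k\int_{T_k}fV
\end{equation}
for all invariant Borel functions $f\ge0$, both integrals being with respect to
Lebesgue measure. We will not need the value of $c_k$.

Let $k=Nn$, and let $\Tc$ be the space of block upper triangular matrices
$A=(A_{ij})_{i,j=1}^N$ with $n\times n$ blocks. For $A\in\Tc$ put
\[
J(A)=\prod_{i\ne j}\ \prod_{\lambda\in\sigma(A_{ii})}\
\prod_{\lambda'\in\sigma(A_{jj})}|\lambda-\lambda'|,
\]
where $(i,j)$ runs over ordered pairs and eigenvalues are counted with
multiplicity. Let $\mu$ and $\nu$ be the probability measures on $M_k(\C)$ and
on $\Tc$, respectively, with densities proportional to $e^{-k\Tr A^*A}$.

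\begin{lem}\label{lem:Dyson}
For every invariant Borel function $f\ge0$ on $M_k(\C)$,
\[
\int_\Tc fJ\,d\nu\le4^{k^2}\int_{M_k(\C)}f\,d\mu.
\]
\end{lem}

\begin{proof}
The Lebesgue integral of $fJ$ over the off-diagonal blocks is an invariant
function of each diagonal block. Apply~\eqref{eq:Dyson} to each of these blocks.
Since $J(A)\prod_iV(A_{ii})=V(A)$ for $A\in T_k$, we get
\[
\int_\Tc fJ=c_n^N\int_{T_k}fV=c_n^Nc_k^{-1}\int_{M_k(\C)}f.
\]
The Gaussian weight is invariant, so $\int fJ\,d\nu=\kappa\int f\,d\mu$ for some
constant $\kappa$, and taking $f=1$ gives $\kappa=\int J\,d\nu$. From
$|\lambda-\lambda'|^2\le4e^{(|\lambda|^2+|\lambda'|^2)/2}$ and
$\sum_{\lambda\in\sigma(A)}|\lambda|^2\le\Tr A^*A$, we have
$J(A)\le2^{k^2}e^{\frac k2\Tr A^*A}$. The $\nu$--integral of this exponential is
$2^{\dim_\C\Tc}\le2^{k^2}$.
\end{proof}

\subsection{Gaussian determinants}\label{sub:det}

The permanent of a square matrix is
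$\per(w_{pq})=\sum_\pi\prod_pw_{p,\pi(p)}$, summed over all permutations $\pi$.
The following inequality underlies Barvinok's algorithm for approximating it
\cite{Ba}.

\begin{lem}\label{lem:det}
If a $k\times k$ matrix $Y$ has independent centered complex Gaussian entries of
variances $w_{pq}\ge0$, then
\[
\Ex\log|\det Y|^2\ge\log\per(w_{pq})-k.
\]
\end{lem}

\begin{proof}
A standard complex Gaussian $g$ satisfies
\[
\Ex\log|g|^2=\int_0^\infty e^{-t}\log t\,dt\ge\int_0^1\log t\,dt=-1.
\]
This is the case $k=1$, and we proceed by induction, assuming as we may that the
permanent is positive. Let $d_q$ be the minor of $Y$ that omits row $1$ and
column $q$, and let $P_q$ be the permanent of the corresponding variances. Given
rows $2,\ldots,k$, the variable $\det Y$ is a centered complex Gaussian of
variance $\sum_qw_{1q}|d_q|^2$. Keep only the terms with $w_{1q}P_q>0$. Since
$(x_q)\mapsto\log\sum_qw_{1q}e^{x_q}$ is convex,
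\[
\Ex\log|\det Y|^2\ge-1+\log\sum_qw_{1q}e^{\Ex\log|d_q|^2}
\ge-k+\log\sum_qw_{1q}P_q.
\]
The last sum is the permanent.
\end{proof}

\section{Free entropy dimension computations}\label{sec:comp}

The area in~\eqref{eq:main} enters through the following counterpart of
\cite[Lemma~3.1]{DT}.

\begin{lem}\label{lem:log}
Let $Q$ be a union of squares of the $L$--grid. As $\eps\to0$, uniformly over
all multiples $M$ of $L$,
\[
\iint_Q\log(H_M+\eps^2)\ge-\big(2\area(Q\setminus\supp H)+o(1)\big)|\log\eps|.
\]
\end{lem}

\begin{proof}
By concavity, the left-hand side is at least $\iint_Q\log(H+\eps^2)$. The
functions $\log(H+\eps^2)/|\log\eps|$ converge to $-2\cdot\one_{\{H=0\}}$, and
for $\eps<1/e$ they are dominated by $2+H$.
\end{proof}

We come to the lower bound. The case in which $H$ is constant on $\Delta_r$ is
\cite[Theorem~3.2]{DT}.

\begin{teo}\label{thm:lower}
Let $H$ be as in~\S\ref{sub:circ}, and suppose that
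$\Delta_r\subseteq\supp H\subseteq\{s\le t\}$ for some $r\in\N$. Then
\[
\delta_0(Z_H)\ge\delta_0(Z_H:D)\ge1+2\area(\supp H).
\]
\end{teo}

\begin{proof}
The first inequality is immediate from the definitions. Fix a multiple $N\ge2$
of $r$. Below, $o(1)$ denotes a quantity that depends only on $H$, $N$ and
$\eps$ and tends to $0$ with $\eps$. Given $0<\eps<1$, $m$ and $\gamma$, choose
a multiple $M$ of $N^2$ as in Lemma~\ref{lem:model}. Let $k=Nn$ be a large
multiple of $M$, and let $\Omega$ be the open $\eps$--neighborhood of
$\Gamma=\Gamma(m,k,\gamma)$. We will bound $\mu(\Omega)$ from below.

Let $S$ be the union of the squares $(i,j)$ of the $N$--grid with $i\le j$. It
contains $\supp H$ and has area $\frac12+\frac1{2N}$. Take independent Gaussian
matrices $X$ and $W$ with profiles $H_M$ and $\one_S$, and put
\[
Y=X+\eps W\in\Tc.
\]
Then $Y$ is Gaussian with profile $v=H_M+\eps^2\one_S$. By the law of large
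numbers, $|W|_2^2\to\area(S)<1$ in probability. Together with
Lemma~\ref{lem:model}, this gives
\begin{equation}\label{eq:prob}
\Pr(Y\in\Omega)\to1\qquad(k\to\infty).
\end{equation}

\smallskip\noindent\emph{The density.}
The law of $Y$ has the density
\[
\rho\big((x_{pq})\big)=\prod_{(p,q)\in S}v_{pq}^{-1}
\exp\big(k|x_{pq}|^2(1-v_{pq}^{-1})\big)
\]
with respect to $\nu$. Since $\sum_S(v_{pq}-1)\le k^2\|H\|_1$,
Lemma~\ref{lem:log} with $Q=S$ yields
\begin{equation}\label{eq:rho}
\begin{aligned}
\Ex\log\rho(Y)&=\sum_{(p,q)\in S}(v_{pq}-1-\log v_{pq})\\
&\le k^2\Big(1+\frac1N-2a+o(1)\Big)|\log\eps|.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{The Jacobian.}
Multiplying one diagonal block $Y_{jj}$ by a scalar $\zeta$ of modulus one does
not change the law of $Y$. The mean of $\log|\lambda-\zeta\lambda'|$ over the
circle $|\zeta|=1$ is $\log\max(|\lambda|,|\lambda'|)\ge\log|\lambda|$. So each
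ordered pair $(i,j)$ contributes at least $n\,\Ex\log|\det Y_{ii}|$ to
$\Ex\log J(Y)$. (Fubini's theorem applies because the positive parts of these
logarithms are integrable.) Summing over the pairs,
\begin{equation}\label{eq:Jdet}
\Ex\log J(Y)\ge(k-n)\,\Ex\log|\det Y|.
\end{equation}

Divide each of the $N$ diagonal squares of the $N$--grid into $N\times N$
smaller squares. In each of them, select the small squares in positions
\[
(1,2),\ (2,3),\ \ldots,\ (N-1,N)\quad\text{and}\quad(N,1),
\]
and let $C\subseteq S$ be the union of the $N^2$ selected squares. All of these
except the $N$ corner squares lie in $\Delta_r$, so
\begin{equation}\label{eq:C}
\area(C\setminus\supp H)\le N^{-3}.
\end{equation}
As a set of matrix positions, $C$ consists of $N^2$ blocks of size $l=k/N^2$,
one in each block row and each block column. Hence $(l!)^{N^2}\ge(l/e)^k$
permutations of $\{1,\ldots,k\}$ have their graphs in $C$, and each position in
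$C$ is used by a fraction $1/l$ of them. The arithmetic--geometric mean
inequality, applied to these terms of the permanent, gives
\begin{align*}
\per(v_{pq}/k)&\ge\Big(\frac l{ek}\Big)^k\prod_{(p,q)\in C}v_{pq}^{1/l}\\
&=(eN^2)^{-k}\exp\Big(kN^2\iint_C\log(H_M+\eps^2)\Big).
\end{align*}
By Lemma~\ref{lem:det}, Lemma~\ref{lem:log} and~\eqref{eq:C}, it follows that
$\Ex\log|\det Y|\ge-k(\frac1N+o(1))|\log\eps|$. So~\eqref{eq:Jdet} gives
\begin{equation}\label{eq:J}
\Ex\log J(Y)\ge-k^2\Big(\frac1N+o(1)\Big)|\log\eps|.
\end{equation}

\smallskip\noindent\emph{The covering number.}
The set $\Omega$ is open, invariant and, for large $k$, nonempty. Apply
Lemma~\ref{lem:Dyson} to $f=1+\one_\Omega/\mu(\Omega)$:
\[
\Ex\,\frac{f(Y)J(Y)}{\rho(Y)}=\int fJ\,d\nu\le2\cdot4^{k^2}.
\]
By Jensen's inequality, \eqref{eq:rho} and~\eqref{eq:J},
\begin{equation}\label{eq:mu}
\begin{aligned}
\Pr(Y\in\Omega)\log\frac1{\mu(\Omega)}
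&\le\Ex\log f(Y)\\
&\le\Ex\log\rho(Y)-\Ex\log J(Y)+\log(2\cdot4^{k^2})\\
&\le k^2\Big(1-2a+\frac2N+o(1)\Big)|\log\eps|.
\end{aligned}
\end{equation}
On the other hand, $\Omega$ is covered by $K_\eps(\Gamma)$ balls of radius
$2\eps$. Each has Lebesgue measure $(4\pi k\eps^2)^{k^2}/(k^2)!$, and the
density of $\mu$ is at most $(k/\pi)^{k^2}$. Thus
$\mu(\Omega)\le K_\eps(\Gamma)\,(4e\eps^2)^{k^2}$. With~\eqref{eq:prob}
and~\eqref{eq:mu}, this shows that
\[
\limsup_{k\to\infty}k^{-2}\log K_\eps(\Gamma(m,k,\gamma))
\ge\Big(1+2a-\frac2N-o(1)\Big)|\log\eps|.
\]
The right-hand side is independent of $m$ and $\gamma$. By~\eqref{eq:Jung},
$\delta_0(Z_H:D)\ge1+2a-2/N$, and we let $N\to\infty$.
\end{proof}

The upper bound, which is \cite[Theorem~3.3]{DT}, holds whatever the shape of
the support.

\begin{teo}\label{thm:upper}
For every $H$ as in~\S\ref{sub:circ},
\[
\delta_0(Z_H:D)\le\min\{2,\ 1+2\area(\supp H)\}.
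\]
\end{teo}

\begin{proof}
Let $0<\eps<1$ and $R=1+\|Z_H\|$. Approximating $\one_{\{H=0\}}$ in
$L^2((1+H)\,ds\,dt)$, we find a real polynomial $\phi(s,t)$ with
\[
\iint\phi^2H<\eps^4,\qquad\iint(1-\phi)^2<a+\eps.
\]
Let $A\in\Gamma=\Gamma(m,k,\gamma)$, with $B$ as in the definition of $\Gamma$.
Write $B=U\diag(b_p)U^*$ and $A=U(x_{pq})U^*$ with $U$ unitary. The quantities
\[
\frac1k\sum_{p,q}b_p^ib_q^j|x_{pq}|^2=\tr_k(B^iAB^jA^*),\qquad
\frac1{k^2}\sum_{p,q}b_p^ib_q^j=\tr_k(B^i)\tr_k(B^j)
\]
approximate $\tau(D^iZ_HD^jZ_H^*)=\iint s^it^jH$ and $\iint s^it^j$,
respectively. So we can choose $m$ and $\gamma$, independently of $k$ and $A$,
such that $|A|_2\le R$ and
\[
\frac1k\sum_{p,q}\phi(b_p,b_q)^2|x_{pq}|^2<\eps^4,\qquad
\frac1{k^2}\sum_{p,q}(1-\phi(b_p,b_q))^2<a+\eps.
\]
Let $\Sigma=\{(p,q):|\phi(b_p,b_q)|<\eps\}$, and let $A_\Sigma$ be $(x_{pq})$
with its entries outside $\Sigma$ replaced by $0$. The two inequalities give
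\[
|A-UA_\Sigma U^*|_2\le\eps,\qquad
\#\Sigma\le a_\eps k^2,\quad\text{where }a_\eps=\frac{a+\eps}{(1-\eps)^2}.
\]

It remains to count the choices of $\Sigma$, $A_\Sigma$ and $U$. By comparison
of volumes, a ball of radius $t\ge1$ in a real normed space of dimension $d$ has
an $\eps$--net of at most $(3t/\eps)^d$ points. There are at most $2^{k^2}$ sets
$\Sigma$. For each of them, the matrices supported on $\Sigma$ with
$|\cdot|_2\le R$ have an $\eps$--net of at most $(3R/\eps)^{2a_\eps k^2}$
points. The unitary group has an $\eps$--net in operator norm of at most
$(3\pi/\eps)^{k^2}$ points, being the image of $\{h=h^*:\|h\|\le\pi\}$ under the
$1$--Lipschitz map $h\mapsto e^{ih}$. Moving $U$ and then $A_\Sigma$ to points
of these nets moves $UA_\Sigma U^*$ by at most $(2R+1)\eps$. Therefore
\[
K_{(2R+2)\eps}(\Gamma)\le2^{k^2}(3\pi/\eps)^{k^2}(3R/\eps)^{2a_\eps k^2}.
\]
Since $a_\eps\to a$, formula~\eqref{eq:Jung} gives $\delta_0(Z_H:D)\le1+2a$.
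The bound $2$ follows from $K_\eps(\Gamma)\le(3R/\eps)^{2k^2}$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:concl}

Theorems~\ref{thm:lower} and~\ref{thm:upper} prove~\eqref{eq:main} for all the
functions considered in \cite{DT}, and also for functions such as
$H(s,t)=\max(t-s,0)$ that decay at the diagonal. Taking $H=\one_{\{s<t\}}$
recovers the equality $\delta_0(T)=2$ of \cite{DJS}.

Positivity of $H$ on $\Delta_r$ was used only to obtain~\eqref{eq:C}. It cannot
simply be omitted. If $H$ is the characteristic function of
$[0,\frac12]\times[\frac12,1]$, then $Z_H^2=0$ and $Z_H$ generates a copy of
$M_2(\C)\otimes L^\infty[0,1]$. Jung's theorem on hyperfinite algebras \cite{J2}
then gives
\[
\delta_0(Z_H:D)\le\delta_0(Z_H)=1<\tfrac32=1+2\area(\supp H).
\]
For which subsets of the triangle does~\eqref{eq:main} hold? Does
$\delta_0(Z_H:D)$ always depend on $H$ only through its support?

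\end{document}
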